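\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{{\bf R}}\def\C{{\bf C}}\def\Z{{\bf Z}}\def\N{{\bf N}}
\def\Q{{\bf Q}}\def\U{{\bf U}}\def\F{{\bf F}}
\def\Sg{\Sigma}\def\SH{\mathcal{SH}}\def\Js{\mathcal{J}_s}
\def\dist{{\rm dist}}
\def\hb{\hfill$\blacksquare$\medskip}
\title{Hyperbolic symmetric closed characteristics\\ on compact convex hypersurfaces in $\R^{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it Let $\Sg=-\Sg$ be a smooth compact strictly convex hypersurface in $\R^{2n}$. We show that two hyperbolic symmetric closed characteristics on $\Sg$ force infinitely many symmetric closed characteristics. Nothing is assumed about the other orbits. We also show that one is not enough: for every $n\ge2$ there is such a hypersurface with exactly $n$ symmetric closed characteristics, of which one is hyperbolic and only one is elliptic.}
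\end{abstract}

{\bf Running title}: Hyperbolic symmetric closed characteristics

\section{Introduction and main results}

Throughout the paper $n\ge 2$, and $\SH(2n)$ is the set of $C^\infty$ hypersurfaces $\Sg\subset\R^{2n}$ which bound a compact convex body, have positive curvature, and satisfy $\Sg=-\Sg$. We identify $\R^{2n}$ with $\C^n$, so that the standard symplectic matrix $J$ is multiplication by $\sqrt{-1}$. Let $H$ be the square of the gauge function of $\Sg$. It is even and homogeneous of degree two, and away from the origin it is smooth with positive definite Hessian. A {\it closed characteristic} on $\Sg$ is a solution $(\tau,y)$, $\tau>0$, of
\begin{equation}\label{1.1}
\dot y=JH'(y),\qquad H(y)=1,\qquad y(\tau)=y(0).
\end{equation}
We always take $\tau$ to be the minimal period, and we identify closed characteristics with the same image. We call $(\tau,y)$ {\it symmetric} if $y(\R)=-y(\R)$. In that case $y(t+\tau/2)=-y(t)$ for all $t$. The set of symmetric closed characteristics is denoted by $\Js(\Sg)$. Its elements correspond to the non-contractible prime closed Reeb orbits on the projective space $\Sg/\{\pm1\}$.

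Let $\gamma_y:[0,+\infty)\to{\rm Sp}(2n)$ be the solution of
\begin{equation}\label{1.2}
\dot\gamma(t)=JH''(y(t))\gamma(t),\qquad \gamma(0)=I.
\end{equation}
The {\it Floquet multipliers} of $y$ are the eigenvalues of $\gamma_y(\tau)$. They consist of $1,1$ and the eigenvalues of the linearized Poincar\'e map, so they depend only on $\Sg$ and the orbit. Write $e(y)$ for the number of multipliers on the unit circle $\U$, counted with algebraic multiplicity. Then $y$ is {\it elliptic} if $e(y)=2n$, {\it hyperbolic} if $e(y)=2$, and {\it non-degenerate} if the multiplier $1$ has multiplicity exactly two. The mean index of $\gamma_y|_{[0,\tau]}$ is denoted by $\hat i(y)$.

Much is known when the total number of closed characteristics is finite. In 2002 Long and Zhu \cite{LoZ} found, under this assumption, one elliptic and $[n/2]$ non-hyperbolic closed characteristics on any compact strictly convex hypersurface. In 2007 Wang, Hu and Long \cite{WHL} conjectured that all of them must be irrationally elliptic; see \cite{LiO} for recent progress in $\R^6$. Following the theorem of Ginzburg and G\"urel \cite{GiG} for Hamiltonian diffeomorphisms, \c{C}ineli, Ginzburg, G\"urel and Mazzucchelli \cite{CGGM} proved that a single hyperbolic orbit of a dynamically convex Reeb flow on the sphere forces infinitely many closed orbits. \c{C}ineli, Ginzburg and G\"urel \cite{CGG} proved that such a flow has at least $n$ closed orbits. They also proved that if it is symmetric and non-degenerate and has finitely many closed orbits, then it has exactly $n$, all of them symmetric.

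Much less is known if only $\Js(\Sg)$ is assumed to be finite. Dell'Antonio, D'Onofrio and Ekeland \cite{DDE} showed in 1992 that $\Js(\Sg)$ always has an elliptic element. Liu and Long \cite{LiL1}, \cite{LiL2} established resonance identities for finite $\Js(\Sg)$ and applied them to its stability problem; see also \cite{LLX} for $\R^4$. Abreu, Liu and Macarini \cite{ALM} obtained two symmetric orbits under dynamical convexity. Two basic questions are not decided by these results. Does a hyperbolic symmetric closed characteristic force infinitely many {\it symmetric} ones? If $\Js(\Sg)$ is finite, must all its elements, or at least two of them, be elliptic? The theorem of \cite{CGGM} does not help here, since the orbits it produces need not be symmetric.

We answer both questions in every dimension, and find the optimal bounds.

{\bf Theorem 1.1.} {\it Let $\Sg\in\SH(2n)$ and suppose that $\Js(\Sg)$ is finite. Then at most one element of $\Js(\Sg)$ is hyperbolic. If $y$ is such an element, then $\hat i(y)\in 2+4\Z$.}

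No non-degeneracy is assumed, and the set of non-symmetric closed characteristics may be infinite and non-isolated.

{\bf Theorem 1.2.} {\it Let $h_1,\dots,h_n$ be integers with $0\le h_j\le j-1$. Arbitrarily $C^\infty$-close to the ellipsoid $\{\sum_j2^{n-j}|z_j|^2=2\}$ there is a hypersurface $\Sg\in\SH(2n)$ with exactly $n$ symmetric closed characteristics $y_1,\dots,y_n$, and
$$e(y_j)=2n-2h_j,\qquad 1\le j\le n.$$
If $h_j=j-1$ for all $j$, then all $y_j$ are non-degenerate, $y_n$ is hyperbolic, and $y_1$ is the only elliptic one.}

Thus both questions have a negative answer, and neither Theorem 1.1 nor the count in \cite{DDE} can be improved when $\Js(\Sg)$ is finite. We do not address whether $\Js(\Sg)$ always has at least $n$ elements.

Both theorems are proved in \S4. The main step towards Theorem 1.1 is to show that the sublevel sets of the dual action on antiperiodic loops are homology spheres. The scheme of this step is due to \cite{CGG}: one determines the homology at levels where the indices recur, and then passes to all levels by the Smith inequality. Gao and Li \cite{GaL} carried it out for brake orbits. Here it is run with odd iterates only, in the framework of Clarke duality. This framework is set up in \S2. The index estimates, which rest on the work of Long and Zhu \cite{LoZ} and of Liu, Long and Zhu \cite{LLZ}, are proved in \S3.

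We write $a\cdot b$ for the Euclidean inner product, $\F_3$ for the field with three elements, $\chi$ for the Euler characteristic, and $\{x\}$ for the fractional part of $x\in\R$. The circle group is $S^1=\R/2\Z$.

\section{Variational structure for symmetric closed characteristics}

Fix $\Sg\in\SH(2n)$, and let $H^*$ be the Fenchel transform of $H$. It is even and homogeneous of degree two. Its gradient is Lipschitz, is inverse to $H'$, and satisfies
\begin{equation}\label{2.1}
(\nabla H^*(p)-\nabla H^*(q))\cdot(p-q)\ge\kappa|p-q|^2
\end{equation}
for some $\kappa>0$. Let
$$E=\{u\in L^2_{\rm loc}(\R,\R^{2n})\;|\;u(s+1)=-u(s)\},$$
which we identify with $L^2([0,1],\R^{2n})$. The antiperiodic primitive of $u\in E$ is $\Pi u(s)=\int_0^su-\frac12\int_0^1u$. Put
\begin{align}
G(u)&=\int_0^1H^*(-Ju)\,ds,\nonumber\\
A(u)&=\frac12\int_0^1J\Pi u\cdot u\,ds
=\frac12\iint_{0\le r\le s\le1}Ju(r)\cdot u(s)\,dr\,ds.\label{2.2}
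\end{align}
If $u(s)=\sum_{k\ {\rm odd}}e^{\pi ksJ}u_k$, then $A(u)=\sum_k|u_k|^2/(2\pi k)$. For $t>0$ define
\begin{equation}\label{2.3}
f_t=G-tA,\qquad X_t=\{u\in E\;|\;f_t(u)<0\}.
\end{equation}
The sets $X_t$ are open cones. They increase with $t$, are empty for small $t$, and are invariant under the action of $S^1$ by translation.

The equation $f_t'(u)=0$ reads $\nabla H^*(-Ju)=t\Pi u$. With $x=t\Pi u$ it becomes
$$\dot x=tJH'(x),\qquad x(s+1)=-x(s).$$
So $u\ne0$ is critical if and only if $x(s)=\lambda y(ts+c)$, where $\lambda>0$, $c\in\R$, $(\tau,y)\in\Js(\Sg)$, and $t$ is an odd multiple of $a=\tau/2$. Such numbers $t$ are called {\it critical values}, and the other positive numbers are called {\it regular}. If $3t$ is regular, then so is $t$.

At a critical point with $t=la$, $l$ odd, the formal Hessian of $f_t$ is
\begin{equation}\label{2.4}
q(v)=\int_0^1H''(x)^{-1}Jv\cdot Jv\,ds-2tA(v),\qquad v\in E.
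\end{equation}
By the Morse index theorem for the dual action (\S I.4 and \S I.5 of \cite{Eke}, with boundary parameter $\omega=-1$), its index and nullity are
\begin{equation}\label{2.5}
i(y,l)=\sum_{0<s<la}\dim\ker(\gamma_y(s)+I),\qquad
\nu(y,l)=\dim\ker(\gamma_y(la)+I).
\end{equation}
In this paper these symbols always refer to the antiperiodic problem.

{\bf Lemma 2.1.} {\it (i) The set of points of $X_{3t}$ fixed by the subgroup $\Z_3\subset S^1$ is homeomorphic to $X_t$.

(ii) There is $C>0$ such that $X_C\neq\emptyset$ and the inclusion $X_t\subset X_{t+C}$ is null-homotopic for every $t>0$.}

{\bf Proof.} (i) The fixed points of $\Z_3$ in $E$ are the functions $u(s)=v(3s)$ with $v\in E$. For them $G(u)=G(v)$ and $A(u)=A(v)/3$.

(ii) On $[0,1]$ let $v(s)=e^{2\pi sJ}\xi$, where $\xi$ is chosen so that $G(v)=1$. Then $\int_0^1v=0$ and $A(v)>0$. Put $C_0=1/A(v)$ and $C=C_0+1$, so that $v\in X_C$.

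The cone $X_t$ deformation retracts onto $X_t\cap\{G=1\}$. For $u$ in this set and $\sigma\in[0,1]$ define
$$u_\sigma(s)=\begin{cases}u\big(s/(1-\sigma)\big),&0\le s<1-\sigma,\\
v\big((s-1+\sigma)/\sigma\big),&1-\sigma<s\le1.\end{cases}$$
This depends continuously on $(\sigma,u)$ in $L^2$, and $G(u_\sigma)=1$. Because $\int_0^1v=0$, the double integral in (\ref{2.2}) has no mixed term. Hence, by the Cauchy--Schwarz inequality,
$$A(u_\sigma)=(1-\sigma)^2A(u)+\sigma^2A(v)\ge\frac{(1-\sigma)^2}{t}+\frac{\sigma^2}{C_0}\ge\frac1{t+C_0}.$$
Thus $u_\sigma\in X_{t+C}$, while $u_0=u$ and $u_1=v$. \hb

Next we reduce to finite dimensions, following Ekeland and Hofer \cite{EkH}. Fix $T_0$ larger than all levels under consideration, and $N\in\N$ with $T_0<\pi N\kappa$. Let $V\subset E$ be spanned by the Fourier modes with $0<k\le N$, and let $S(V)$ be its unit sphere.

On $V^\perp$ we have $2A(\eta)\le\|\eta\|^2/(\pi N)$. So by (\ref{2.1}), for $\xi\in V$ and $0<t\le T_0$, the function $\eta\mapsto f_t(\xi+\eta)$ is uniformly convex on $V^\perp$. Its minimizer $\eta_t(\xi)$ is continuous in $(t,\xi)$ and $S^1$-equivariant. The function
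$$g_t(\xi)=f_t(\xi+\eta_t(\xi))$$
is $C^1$ in $(t,\xi)$ and homogeneous of degree two in $\xi$, and $\partial_tg_t(\xi)=-A(\xi+\eta_t(\xi))$. By fibrewise convexity, $X_t$ is $S^1$-homotopy equivalent to
$$Y_t=\{\xi\in S(V)\;|\;g_t(\xi)<0\}.$$
These equivalences are given by projection and normalization, so they commute with inclusions.

For $\xi\in S(V)$ we have $g_t(\xi)>0$ when $t$ is small. Moreover $\partial_tg_t(\xi)<0$ whenever $g_t(\xi)=0$, because then $A=G/t>0$. So $g_{\phi(\xi)}(\xi)=0$ defines an invariant $C^1$ function $\phi$ on $Y_{T_0}$. It satisfies $Y_t=\{\phi<t\}$, and $\{\phi\le t\}$ is compact for $t<T_0$. Its critical points at level $t$ correspond to the rays of nonzero critical points of $f_t$. Thus each pair $(y,l)$ with $y\in\Js(\Sg)$, $l$ odd and $la<T_0$ gives one critical circle of $\phi$, at level $la$ and with isotropy group $\Z_l$. There are no other critical points.

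{\bf Lemma 2.2.} {\it The function $\phi$ is smooth near the critical circle of $(y,l)$. Its Hessian there has index $i(y,l)$ and nullity $\nu(y,l)-1$.}

{\bf Proof.} Let $P$ be the orthogonal projection onto $V$, and let $\mathcal C$ be the Banach space of continuous antiperiodic functions. For $w\in\mathcal C$ put
$$\Theta_t(w)=(I-P)\big(w-t\Pi JH'(w)\big)+PJH'(w).$$
If $\Theta_t(w)=\xi\in V$, then $u=JH'(w)$ satisfies $Pu=\xi$ and $f_t'(u)\in V$. Hence $u=\xi+\eta_t(\xi)$.

At the given critical point we have $w=x$, which vanishes nowhere. So $\Theta$ is smooth near $(t,x)$, and $\Theta_t'(x)$ is the identity plus a compact operator. Suppose $\Theta_t'(x)\zeta=0$. Then $v=JH''(x)\zeta$ lies in $V^\perp$ and $\zeta-t\Pi v\in V$, which gives $q(v)=0$. Since $q$ is positive definite on $V^\perp$, we get $\zeta=0$. Thus $\Theta_t'(x)$ is invertible, and the implicit function theorem shows that $g$ and $\phi$ are smooth near the critical point.

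The Hessian of $g_t$ is obtained from $q$ by minimizing over $V^\perp$, so it has the same index and nullity as $q$. By homogeneity its kernel contains the radial direction. The Hessian of $\phi$ is a positive multiple of its restriction to the tangent space of $S(V)$. \hb

{\bf Proposition 2.3.} {\it Suppose $\Js(\Sg)$ is finite. Let $b<c$ be regular values, and take coefficients in a field $\F$.

(i) The integral homology of $X_c$ is finitely generated, and $\chi(X_c)=0$.

(ii) If $H_d(X_c,X_b)\ne0$, there are $(\tau,y)\in\Js(\Sg)$ and an odd $l$ with
$$b<l\tau/2<c,\qquad i(y,l)\le d\le i(y,l)+\nu(y,l)-1.$$

(iii) If $(b,c)$ contains just one critical value, then $H_*(X_c,X_b)$ is a direct sum over the pairs $(y,l)$ at that level. A pair with $\nu(y,l)=2$ contributes one copy of $\F$ in each of the degrees $i(y,l)$ and $i(y,l)+1$.

(iv) If $3t$ is regular, then $\dim H_*(X_t;\F_3)\le\dim H_*(X_{3t};\F_3)$.}

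{\bf Proof.} There are finitely many critical circles below $T_0$. By the deformation lemma, the relative homology across one critical value is the sum of the local homologies of the circles at that level. A neighborhood of the circle of $(y,l)$ fibres over $S^1/\Z_l$. On each fibre, $\phi$ has an isolated critical point of index $i=i(y,l)$ and nullity $\nu(y,l)-2$. By Gromoll and Meyer \cite{GrM}, the local homology of this point is finite dimensional and lies in the degrees from $i$ to $i+\nu(y,l)-2$.

By the Wang sequence, the local homology of the circle lies in the degrees from $i$ to $i+\nu(y,l)-1$, and has Euler characteristic zero. If $\nu(y,l)=2$, the circle is a non-degenerate critical manifold. Its negative bundle is orientable because $l$ is odd. This proves (ii), (iii) and $\chi(X_c)=0$. The rest of (i) holds because $Y_c$ is the interior of a compact $C^1$ manifold with boundary.

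Finally, (iv) is the Smith inequality (\cite{Bre}, Chapter III, \S7) for the action of $\Z_3$ on the finite dimensional manifold $Y_{3t}$, combined with Lemma 2.1(i). \hb

Call $X_t$ {\it spherical} if it is empty or has the rational homology of a sphere of odd dimension. We write this dimension as $2d(t)-1$, and put $d(t)=0$ if $X_t$ is empty. The proof below shows that $d(t)$ is the Fadell--Rabinowitz index \cite{FaR} of $X_t$.

{\bf Lemma 2.4.} {\it Suppose $b<c$ and both $X_b$ and $X_c$ are spherical. Then $d(b)\le d(c)$. If $d(b)=d(c)$, then $H_*(X_c,X_b;\Q)=0$. If $d(b)<d(c)$, this homology is two dimensional, with generators in degrees $2d(b)$ and $2d(c)-1$.}

{\bf Proof.} Let $\varepsilon$ generate $H^2(BS^1;\Q)$. Since $S^1$ has no fixed point on $S(V)$, the class $\varepsilon$ is nilpotent in $H^*_{S^1}(S(V);\Q)$, and hence in $H^*_{S^1}(X_t;\Q)$. For spherical $X_t$ the spectral sequence of the Borel fibration therefore gives
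$$H^*_{S^1}(X_t;\Q)=\Q[\varepsilon]/(\varepsilon^{d(t)}).$$
Restriction from $X_c$ to $X_b$ preserves $\varepsilon$, so $d(b)\le d(c)$. In case of equality it is an isomorphism. The Gysin sequence then shows that it is also an isomorphism in ordinary cohomology. The last assertion follows from the exact sequence of the pair. \hb

\section{Index iteration for antiperiodic solutions}

Fix $(\tau,y)\in\Js(\Sg)$ and put $a=\tau/2$, $\gamma=\gamma_y|_{[0,a]}$ and $M=\gamma(a)$. As $H''$ is even, $H''(y(\cdot))$ has period $a$. So $\gamma_y|_{[0,la]}$ is the $l$-th iterate of $\gamma$, and $\gamma_y(\tau)=M^2$. For $\omega\in\U$, let $i_\omega$ be Long's $\omega$-index of $\gamma$, and let
$$\nu_\omega=\dim_\C\ker(M-\omega I),\qquad
S^\pm(\omega)=\lim_{\epsilon\to0^+}i_{\omega\exp(\pm\sqrt{-1}\epsilon)}-i_\omega .$$
We need three groups of facts from \cite{Lon}.

(I1) (\S15.1.) Since $H''$ is positive definite, $i_1\ge n$. For the same reason, the number $i(y,l)$ in (\ref{2.5}) is the $(-1)$-index of the $l$-th iterate of $\gamma$. In particular $i_{-1}\ge0$.

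(I2) (\S9.1 and \S9.2.) The function $\omega\mapsto i_\omega$ is invariant under complex conjugation, and is locally constant away from the eigenvalues of $M$. The Bott-type formulae give
\begin{equation}\label{3.1}
i(y,l)=\sum_{\omega^l=-1}i_\omega,\qquad \nu(y,l)=\sum_{\omega^l=-1}\nu_\omega .
\end{equation}
The mean value of $i_\omega$ over $\U$ is $\Delta=\hat i(y)/2$.

(I3) (Theorem 1.8.10, Lemma 9.1.5 and List 9.1.12.) The numbers $\nu_\omega$ and $S^\pm(\omega)$ are non-negative. They agree with those of a symplectic direct sum of basic normal forms of total size $2n$, and are additive over the summands. Each summand with eigenvalue $-1$ has size two, and for it $(\nu_{-1},S^\pm(-1))$ is $(1,1)$, $(2,1)$ or $(1,0)$. On the open upper half circle, the only summands contributing to $S^+-S^-$ are the plane rotations. Each of these contributes $\pm1$ at a single point.

Since $i_\omega$ is a step function, (\ref{3.1}) gives a constant $B$ such that
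\begin{equation}\label{3.2}
l\Delta-B\le i(y,l)\le i(y,l)+\nu(y,l)\le l\Delta+B\qquad\text{for all odd }l\geq1.
\end{equation}
The next lemma is an antiperiodic counterpart of the index estimate for symmetric orbits in \cite{LLZ}.

{\bf Lemma 3.1.} {\it We have $i_{-1}+2S^+(-1)-\nu_{-1}\ge0$.}

{\bf Proof.} Let $p$ be the number of summands in (I3) with eigenvalue $-1$. Then $\nu_{-1}-S^+(-1)\le p$, and there are at most $n-p$ rotations with non-real eigenvalues. Follow $i_\omega$ along the upper half circle from $1$ to $-1$. Since $S^+(-1)=S^-(-1)$, we obtain
$$i_{-1}+S^+(-1)=i_1+S^+(1)+\sum_{{\rm Im}\,\omega>0}\big(S^+(\omega)-S^-(\omega)\big)\ge n-(n-p)=p.$$
The two inequalities give the lemma. \hb

Let $\Lambda$ be the finite set of $\alpha\in[0,1)$ for which $e^{2\pi\sqrt{-1}\alpha}$ is an eigenvalue of $M$. The following is the form of the common index jump of \cite{LoZ} that we need. We give a direct proof.

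{\bf Lemma 3.2.} {\it There is $\delta>0$ with the following property. Suppose $m\in\N$ and $D\in\Z$ satisfy
$$|m\Delta-D|<\delta,\qquad m\alpha\in\Z\ \text{ for }\alpha\in\Lambda\cap\Q,\qquad
\dist(m\alpha,\Z)<\delta\ \text{ for }\alpha\in\Lambda\setminus\Q.$$
Then for every odd $l\geq1$,}
\begin{equation}\label{3.3}
i(y,l)+\nu(y,l)\le2D\quad\text{if }l<2m,\qquad\quad i(y,l)\ge2D\quad\text{if }l>2m.
\end{equation}

{\bf Proof.} By (\ref{2.5}) we have $i(y,l')\ge i(y,l)+\nu(y,l)$ for $l'>l$. So it suffices to treat $l=2m\pm1$.

Let $\bar I(\theta)$ be the average of the two one-sided limits of $i_\omega$ at $\omega=e^{2\pi\sqrt{-1}\theta}$. Define an odd $1$-periodic function $\psi$ by $\psi(x)=\frac12-\{x\}$ for $x\notin\Z$, and $\psi=0$ on $\Z$. If $c_\alpha$ is the jump of $\bar I$ at $\alpha$, then
$$\bar I(\theta)=\Delta+\sum_{\alpha\in\Lambda}c_\alpha\psi(\theta-\alpha).$$
Indeed $\sum c_\alpha=0$, so both sides are step functions. They have the same jumps, the same mean value, and the same normalization at the jumps. For odd $l\in\Z$ put
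$$\sigma(l)=l\Delta+\sum_{\alpha\in\Lambda}c_\alpha\psi\big(\tfrac12-l\alpha\big).$$
Then $\sigma(-l)=-\sigma(l)$. For $l>0$, the identity $\sum_{k=0}^{l-1}\psi(x+k/l)=\psi(lx)$ gives
\begin{equation}\label{3.4}
\sigma(l)=\sum_{k=0}^{l-1}\bar I\Big(\frac{2k+1}{2l}\Big)\in\tfrac12\Z .
\end{equation}
In particular $\sigma(1)=i_{-1}+S^+(-1)$.

Compare $\sigma(2m\pm1)$ with $2D+\sigma(\pm1)$. The terms with rational $\alpha$ are equal. For irrational $\alpha$, the function $\psi$ is continuous at $\frac12\mp\alpha$. So for small $\delta$ the two numbers differ by less than $\frac12$, and (\ref{3.4}) yields
\begin{equation}\label{3.5}
\sigma(2m\pm1)=2D\pm\big(i_{-1}+S^+(-1)\big).
\end{equation}
An eigenvalue $\omega$ of $M$ with $\omega^{2m\pm1}=-1$ is a root of unity. Thus $\omega^{2m}=1$, and so $\omega=-1$. Comparing (\ref{3.1}) with (\ref{3.4}), we find
$$i(y,2m\pm1)=\sigma(2m\pm1)-S^+(-1),\qquad\nu(y,2m\pm1)=\nu_{-1}.$$
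By (\ref{3.5}), (I1) and Lemma 3.1,
\begin{align*}
i(y,2m+1)&=2D+i_{-1}\ge2D,\\
i(y,2m-1)+\nu(y,2m-1)&=2D-\big(i_{-1}+2S^+(-1)-\nu_{-1}\big)\le2D.
\end{align*}
This proves (\ref{3.3}). \hb

{\bf Lemma 3.3.} {\it If $y$ is hyperbolic, then $\Delta$ is a positive integer, and}
$$i(y,l)=l\Delta-1,\qquad\nu(y,l)=2\qquad\text{for all odd }l\geq1.$$

{\bf Proof.} By homogeneity $H''(y)y=H'(y)$. So both $y$ and $\dot y$ solve the linearized equation, and $M=-I$ on the symplectic plane spanned by $y(0)$ and $\dot y(0)$. Since $M^2=\gamma_y(\tau)$ and $e(y)=2$, the restriction of $M$ to the symplectic complement has no eigenvalue on $\U$. Hence $i_\omega$ is constant on $\U\setminus\{-1\}$, and its value there is $\Delta$. By (I3) we have $\nu_{-1}=2$ and $S^\pm(-1)=1$. So $\Delta-1=i_{-1}\ge0$, and (\ref{3.1}) gives the result. \hb

\section{Proofs of the main theorems}

Until the end of the proof of Theorem 1.1 we fix $\Sg\in\SH(2n)$ and assume:

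\noindent(F) {\bf The set $\Js(\Sg)=\{(\tau_k,y_k)\}_{1\le k\le r}$ is finite.}

Write $a_k$, $\Delta_k$ and $\Lambda_k$ for the data of $y_k$ introduced in \S3.

{\bf Theorem 4.1.} {\it Under (F), the set $X_t$ is spherical for every regular value $t$.}

{\bf Proof.} Choose $M_0\in\N$ such that $M_0\alpha\in\Z$ for every rational $\alpha\in\bigcup_k\Lambda_k$. Fix a small $\epsilon>0$, and call $T>0$ {\it recurrent} if all the numbers
\begin{equation}\label{4.1}
\frac{T}{2M_0a_k},\qquad\frac{T\Delta_k}{2a_k},\qquad\frac{T\alpha}{2a_k}\qquad(1\le k\le r,\ \alpha\in\Lambda_k)
\end{equation}
are within $\epsilon$ of $\Z$. Linear flows on tori are almost periodic. So there is $L$ such that every interval of length $L$ in $(0,+\infty)$ contains a recurrent number.

For a large recurrent $T$, let $m_k$ be the multiple of $M_0$ nearest to $T/(2a_k)$, and let $D_k$ be the integer nearest to $T\Delta_k/(2a_k)$. Then $|m_k-T/(2a_k)|<M_0\epsilon$. We take $\epsilon$ so small, independently of $T$, that Lemma 3.2 applies to each $(y_k,m_k,D_k)$ and that $|T-2m_ka_k|<a_k$. Then $T$ is regular, and for odd $l$ we have $la_k<T$ if and only if $l<2m_k$.

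{\bf Claim 1.} {\it If $T$ is recurrent and large, then $\dim H_*(X_T;\F_3)=2$.}

Use coefficients in $\F_3$, and suppose that the reduced group $\tilde H_d(X_T)$ is nonzero. With $C$ as in Lemma 2.1, choose regular values
$$b\in(T-C-1,T-C),\qquad c\in(T+C,T+C+1).$$
For large $T$ the set $X_b$ is not empty. Both inclusions $X_b\subset X_T\subset X_c$ are null-homotopic. Hence $\tilde H_d(X_T)$ injects into $H_d(X_T,X_b)$ and is a quotient of $H_{d+1}(X_c,X_T)$.

By Proposition 2.3(ii) and (\ref{3.3}), there are $j,k$ and odd $l,l'$ with $b<la_j<T<l'a_k<c$ such that
\begin{align}
i(y_j,l)&\le d\le i(y_j,l)+\nu(y_j,l)-1\le2D_j-1,\label{4.2}\\
2D_k\le i(y_k,l')&\le d+1\le i(y_k,l')+\nu(y_k,l')-1.\label{4.3}
\end{align}
By (\ref{3.2}), both $T\Delta_j/a_j$ and $T\Delta_k/a_k$ differ from $d$ by at most a constant independent of $T$. There are only finitely many ratios $\Delta_k/a_k$. So for large $T$ we must have $\Delta_j/a_j=\Delta_k/a_k$, and hence $D_j=D_k$. Now (\ref{4.2}) and (\ref{4.3}) give $d=2D_j-1$.

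Thus all the reduced homology of $X_T$ lies in odd degrees. Since $\chi(X_T)=0$, it is one dimensional. This proves Claim 1.

{\bf Claim 2.} {\it For every regular $t$ we have $\dim H_*(X_t;\F_3)\le2$.}

Let $\mathcal I$ be an open interval of regular values containing $t$. The homology of $X_s$ is the same for all $s\in\mathcal I$. For large $p\in\N$, the interval $3^p\mathcal I$ contains a number $T$ to which Claim 1 applies. The numbers $T/3,\dots,T/3^p$ are regular, and $T/3^p\in\mathcal I$. Applying Proposition 2.3(iv) $p$ times proves Claim 2.

By Proposition 2.3(i) and the universal coefficient theorem, $\dim H_*(X_t;\Q)\le2$ and $\chi(X_t)=0$. So if $X_t$ is not empty, it has one rational class in degree zero, one in an odd degree, and no others. \hb

{\bf Proof of Theorem 1.1.} By Theorem 4.1 and Lemma 2.4, $d(t)$ is defined on all regular values and is non-decreasing.

Suppose $y_k$ is hyperbolic, and let $l\geq1$ be odd. Choose regular values $b<la_k<c$ with no other critical value between them. By Lemma 3.3 and Proposition 2.3(iii), the pair $(y_k,l)$ contributes to $H_*(X_c,X_b;\Q)$ in the degrees $l\Delta_k-1$ and $l\Delta_k$. Lemma 2.4 then shows that
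\begin{equation}\label{4.4}
\dim H_*(X_c,X_b;\Q)=2,\qquad 2d(b)=l\Delta_k-1,\qquad 2d(c)=l\Delta_k+1.
\end{equation}
In particular $\Delta_k$ is odd. This is the assertion $\hat i(y_k)\in2+4\Z$.

Now suppose that two different elements $y_j$ and $y_k$ are hyperbolic. Since $\Delta_j$ and $\Delta_k$ are odd, we may apply (\ref{4.4}) to the pairs $(y_j,\Delta_k)$ and $(y_k,\Delta_j)$. It shows that the function $2d$ jumps from $\Delta_j\Delta_k-1$ to $\Delta_j\Delta_k+1$ at the level $\Delta_ka_j$, and also at the level $\Delta_ja_k$. As $d$ is monotone, these levels are equal.

So both pairs contribute to the same relative homology. By Proposition 2.3(iii) it has dimension at least four, contrary to (\ref{4.4}). \hb

{\bf Proof of Theorem 1.2.} Put $\omega_j=2^{n-j}$ and
$$H_0(z)=\frac12\sum_{j=1}^n\omega_j|z_j|^2,\qquad W=\{\tfrac12<H_0<2\}.$$
The flow of $H_0$ multiplies $z_j$ by $e^{\sqrt{-1}\omega_jt}$. Choose $\rho>0$ with $3\rho\sum_j\omega_j<1$, and let
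$$W_j=\{z\in W\;|\;|z_m|^2\le3\rho\ \text{ for all }m\ne j\}.$$
On $W_j$ we have $|z_j|^2>3\rho$. Hence the sets $W_j$ are pairwise disjoint.

For fixed $j$ and each $k<j$, define near $W_j$
\begin{equation}\label{4.5}
w_k=z_k\big(\bar z_j/|z_j|\big)^{2^{j-k}}.
\end{equation}
These functions are invariant under the flow of $H_0$. The exponent is even, so
\begin{equation}\label{4.6}
w_k(-z)=-w_k(z).
\end{equation}
They depend on $z_j$ only through its argument. Consequently the functions $w_1,\dots,w_{j-1}$, $z_{j+1},\dots,z_n$ and their conjugates have the same Poisson brackets as standard complex coordinates.

Choose smooth functions $\mu,\beta:[0,+\infty)\to[0,1]$ as follows. The function $\mu$ equals $1$ near $0$ and vanishes on $[\rho,+\infty)$. The function $\beta$ equals $1$ on $[0,2\rho]$ and has support in $[0,3\rho)$. Put
$$R(w)=({\rm Re}\,w)({\rm Im}\,w)\,\mu(|w|^2),\qquad B_j(z)=\prod_{m\ne j}\beta(|z_m|^2).$$
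Define $K$ on $W$ by
\begin{equation}\label{4.7}
K=B_j\sum_{k=1}^{h_j}R(w_k)\quad\text{on }W_j,\qquad K=0\quad\text{outside }W_1\cup\dots\cup W_n.
\end{equation}
Then $K$ is smooth, even, and invariant under the flow of $H_0$. For small $\epsilon>0$ let
$$F=H_0+\epsilon K,\qquad\Sg=F^{-1}(1).$$
As $\epsilon\to0$, this hypersurface converges in $C^\infty$ to the ellipsoid $H_0^{-1}(1)$. So $\Sg\in\SH(2n)$ for small $\epsilon$. Up to parametrization, its closed characteristics are the periodic solutions of $\dot z=JF'(z)$ on $\Sg$.

Let $y_j$ be the circle in which the $z_j$-axis meets the ellipsoid. Both $K$ and $K'$ vanish on it. Hence $y_j\in\Js(\Sg)$, and its period for $F$ is $2\pi/\omega_j$.

We show that there is no other symmetric closed characteristic. Let $z(t)$ be a solution on $\Sg$ with $z(s)=-z(0)$ for some $s>0$. There are two cases.

{\bf Case 1.} {\it We have $K'(z(0))=0$.}

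The flows of $H_0$ and $K$ commute, so $z(t)$ is an orbit of $H_0$. Thus $\omega_js$ is an odd multiple of $\pi$ for every $j$ with $z_j(0)\ne0$. For $j\ne k$, the ratio $\omega_j/\omega_k=2^{k-j}$ is not a quotient of odd integers. So only one coordinate is nonzero, and $z$ is one of the $y_j$.

{\bf Case 2.} {\it We have $K'(z(0))\ne0$.}

Then $z(0)\in W_j$ for some $j$. The set $W_j$ is invariant under the flows of $H_0$ and $K$, so the whole orbit lies in it. Both $R$ and $R'$ vanish at $w=0$ and wherever $|w|^2\ge\rho$. By (\ref{4.7}) there is therefore $k\le h_j$ with $0<|w_k(0)|^2<\rho$.

As long as $|w_k|^2<2\rho$, the factor $B_j$ does not depend on $z_k$. Hence
\begin{equation}\label{4.8}
\dot w_k=\epsilon B_j(z(t))\,JR'(w_k).
\end{equation}
So $w_k(t)$ moves along an orbit of the planar Hamiltonian flow of $R$. This flow preserves the disc $\{|w|^2<\rho\}$, and so (\ref{4.8}) holds for all $t$.

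Since $R$ vanishes on both coordinate axes, its flow preserves each of the four open half axes and each of the four open quadrants. None of these eight sets contains a point together with its negative. But (\ref{4.6}) gives $w_k(s)=-w_k(0)\neq0$. So Case 2 does not occur, and $\Js(\Sg)=\{y_1,\dots,y_n\}$.

It remains to find the Floquet multipliers. Near $y_j$ we have
$$K=\sum_{k\le h_j}({\rm Re}\,w_k)({\rm Im}\,w_k).$$
This does not depend on $|z_j|$, so $\arg z_j$ increases with speed $\omega_j$. Thus the return time to the section $\{\arg z_j=0\}$ of $\Sg$ is $2\pi/\omega_j$. In the coordinates $w_1,\dots,w_{j-1},z_{j+1},\dots,z_n$ on this section, the return map is linear. Its eigenvalues in the $k$-th coordinate plane are
$$\begin{cases}
e^{\pm2\pi\epsilon/\omega_j},&k\le h_j,\\
1,\ 1,&h_j<k<j,\\
e^{\pm2\pi\sqrt{-1}/2^{k-j}},&k>j.
\end{cases}$$
Therefore $e(y_j)=2n-2h_j$. If $h_j=j-1$ for all $j$, none of these eigenvalues equals $1$, and $e(y_j)=2(n-j+1)$. So every $y_j$ is non-degenerate, only $y_1$ is elliptic, and $y_n$ is hyperbolic. \hb

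{\bf Remark 4.2.} When $h_n=n-1$, the hypersurface just constructed has infinitely many closed characteristics by \cite{CGGM}. All but $n$ of them are non-symmetric.

\end{document}
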